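\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{pf}{\noindent{\bf Proof: }}{\hfill\rule{2mm}{2mm}\medskip}
\def\sse{\subseteq}
\def\m{\mathcal{M}}

\title{Non-monotone Submodular Maximization under\\
Matroid Constraints: A Counting Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lee, Mirrokni, Nagarajan and Sviridenko proved that a non-negative submodular
function can be maximized deterministically under $k$ matroid constraints to
within a factor $\frac{1}{(1+\epsilon)(k+2+1/k)}$. We give a short,
self-contained proof of this theorem, with $\epsilon=0$. The algorithm is the
simultaneous greedy algorithm of Feldman, Harshaw and Karbasi, which grows $k+1$
disjoint solutions. Our analysis rests on one count: after $t$ steps, at most $kt$
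ways of adding an optimal element to a solution have been ruled out. The count
follows from the augmentation axiom, and it replaces the exchange mappings and
auxiliary solutions of earlier proofs. An appendix obtains the guarantee for the
original local search algorithm from the same matroid fact.
\end{abstract}

\section{Introduction}
We study the maximization of a \emph{non-negative submodular function under $k$
matroid constraints}. Thus $V$ is a set of $n$ elements, and
$f:2^V\rightarrow\mathbb{R}_+$ satisfies $f(A)+f(B)\ge f(A\cup B)+f(A\cap B)$ for
all $A,B\sse V$. We assume neither that $f$ is monotone nor that
$f(\emptyset)=0$. The constraints are matroids $\m_1,\dots,\m_k$ on $V$, where
$k\ge1$, and a set is \emph{feasible} if it is independent in each of them. The
function and the matroids are accessed through value and independence oracles.

\medskip
\noindent{\bf Background.}
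For monotone $f$, Fisher, Nemhauser and Wolsey~\cite{FNW} showed that the greedy
algorithm is a $\frac1{k+1}$-approximation. For general $f$, the main theorem of
Lee, Mirrokni, Nagarajan and Sviridenko~\cite[Theorem~4]{LMNS} gives, for every
fixed $\epsilon>0$, a deterministic
$\frac{1}{(1+\epsilon)(k+2+1/k)}$-approximation in time $n^{O(k)}$. Their
algorithm runs a local search $k+1$ times. Its analysis uses an exchange mapping
for each matroid, an inequality for local optima (with a proof by Vondr\'ak), and
an induction that combines the runs. Better ratios have since been obtained by
more elaborate methods, for instance in~\cite{LSV} for $k\ge2$ and
in~\cite{CLSZ} for $k=1$.

Greedy algorithms also reach the ratio $\frac1{k+2+1/k}$. Feldman, Harshaw and
Karbasi first obtained it in expectation, by running greedy on a random
sample~\cite{FHK17}. They then obtained it deterministically, by growing $k+1$
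disjoint solutions at once~\cite{FHK23}. This is the simplest earlier proof of the
theorem that we know, and the work closest to ours. It keeps an auxiliary subset
of the optimum for every solution and every iteration. The ratio is derived from a
list of conditions on these subsets, which are then constructed and checked
against the conditions. Han, Cao, Cui and Wu~\cite{HCCW} analyze the same
algorithm for $k=1$ by sorting the optimal elements into six classes and building
two injections; see~\cite{HCZ} for an extension of that method. Two solutions were
grown together earlier, for other constraints, in~\cite{AKS,Kuhnle}.

\medskip
\noindent{\bf Our Results.}
We prove the following, with no appeal to earlier results on submodular
maximization.

\noindent{\bf (1)} The algorithm of~\cite{FHK23} is a deterministic
$\frac1{k+2+1/k}$-approximation that makes $O(k^2n^2)$ oracle calls
(Section~\ref{sec:mat}). This gives the theorem of~\cite{LMNS} for every $k\ge1$,
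without the loss of $1+\epsilon$.

\noindent{\bf (2)} The local search algorithm of~\cite{LMNS} itself has the ratio
and running time stated there (Appendix~\ref{app:local}). This part is not needed
for~(1). We include it because the theorem in~\cite{LMNS} names that algorithm.

The guarantees are known, and our contribution is the proof. The earlier analyses
of the greedy algorithm specify which step pays for each optimal element in each
solution. Most of their work goes into this assignment, because an optimal element
can be blocked by a matroid, by another solution, or by both. We make no such
assignment. We only bound the total number of blocked choices at a given moment
(Lemma~\ref{lem:count}), and this takes two cases and no induction. The other
ingredients are standard. Comparing each greedy gain with a block of $k$ marginal
values is the classical argument for a single greedy solution~\cite{FNW,CCPV}.
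Inequality~\eqref{eq:disjoint} below appears in~\cite{FHK17}, where it is derived
from a sampling lemma of~\cite{BFNS}.

\section{Matroid Constraints}\label{sec:mat}
Write $A+e$ for $A\cup\{e\}$, and let $f(B\mid A)=f(A\cup B)-f(A)$ and
$f(e\mid A)=f(A+e)-f(A)$. Submodularity gives \emph{diminishing returns}:
$f(B\mid A')\le f(B\mid A)$ whenever $A\sse A'$ and $B\cap A'=\emptyset$. If
$B_1,\dots,B_m$ are pairwise disjoint, then adding them to $A$ one after another
shows that
\begin{equation}\label{eq:subadd}
f(B_1\cup\dots\cup B_m\mid A)\le\sum_{l=1}^m f(B_l\mid A).
\end{equation}
In particular, pairwise disjoint sets $S_1,\dots,S_{k+1}$ with union $U$ satisfy,
for every $C\sse V$,
\begin{equation}\label{eq:disjoint}
\sum_{j=1}^{k+1} f(S_j\cup C)\;\ge\;(k+1)\cdot f(C)+f(U\mid C)
\;=\;k\cdot f(C)+f(U\cup C)\;\ge\;k\cdot f(C).
\end{equation}

\begin{figure}[ht]
\begin{center}
\fbox{\parbox{5.8in}{\small
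{\bf Algorithm $G$:}
\begin{enumerate}
\item Start with $S_1=\dots=S_{k+1}=\emptyset$. Call a pair $(e,j)$
\emph{available} if $e$ lies in none of the current sets and $S_j+e$ is feasible.
Its \emph{gain} is $f(e\mid S_j)$.
\item While some available pair has positive gain, choose an available pair
$(e,j)$ of largest gain and set $S_j\leftarrow S_j+e$.
\item Output a set of largest value among $S_1,\dots,S_{k+1}$.
\end{enumerate}}}
\end{center}
\caption{\label{fig:greedy}The simultaneous greedy algorithm of~\cite{FHK23}.}
\end{figure}

The algorithm is given in Figure~\ref{fig:greedy}. Its sets stay feasible and
pairwise disjoint. A \emph{step} is the insertion of one element. We need only the
following standard fact about matroids.

\begin{lemma}\label{lem:mat}
If $A$ and $C$ are independent in a matroid, then $A+c$ is dependent for at most
$|A\setminus C|$ elements $c\in C$.
\end{lemma}
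\begin{pf}
These elements, together with $A\cap C$, form an independent set from which $A$
cannot be augmented. By the augmentation axiom, this set has size at most $|A|$.
\end{pf}

The key lemma explains why there are $k+1$ sets. A chosen element outside the
optimum counts once for each of the $k$ matroids, and a chosen element inside the
optimum counts once for each of the $k$ other sets.

\begin{lemma}\label{lem:count}
Let $C$ be feasible. After $t$ steps of Algorithm $G$, at most $kt$ pairs $(c,j)$
with $c\in C\setminus S_j$ are unavailable.
\end{lemma}
\begin{pf}
Let $U$ be the union of the current sets, so that $|U|=t$. Such a pair is
unavailable for at least one of two reasons.
\begin{itemize}
\item The element $c$ lies in another of the sets. Each $c\in U\cap C$ is missing
from exactly $k$ sets, so this accounts for $k\,|U\cap C|$ pairs.
\item The set $S_j+c$ is dependent in some $\m_i$. By Lemma~\ref{lem:mat}, this
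accounts for at most $|S_j\setminus C|$ pairs for each $i$ and $j$, and so for at
most $k\,|U\setminus C|$ pairs in all.
\end{itemize}
The two bounds add up to $kt$.
\end{pf}

\begin{theorem}\label{th:main}
For any non-negative submodular function and any $k\ge1$ matroids, Algorithm $G$
is a $\frac{1}{k+2+1/k}$-approximation, and it makes $O(k^2n^2)$ oracle calls.
\end{theorem}
\begin{pf}
There are at most $n$ steps, and a scan of all pairs takes $O(k^2n)$ oracle calls.
Now let $C$ be an optimal solution, let $S_1,\dots,S_{k+1}$ be the final sets, and
let $g_1,\dots,g_T>0$ be the gains of the successive steps. List the pairs $(c,j)$
with $c\in C\setminus S_j$ and $f(c\mid S_j)>0$ in non-increasing order of their
values $f(c\mid S_j)$, and call these values $v_1\ge\dots\ge v_m$.

No listed pair is available when the algorithm stops, so $m\le kT$ by
Lemma~\ref{lem:count}. Take any integer $t\ge0$ with $kt<m$; then $t<T$. The sets
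only grow, so Lemma~\ref{lem:count} shows that one of the first $kt+1$ listed
pairs is available after $t$ steps. By diminishing returns, its gain at that
moment is at least its final value. The greedy rule therefore gives
$g_{t+1}\ge v_{kt+1}$.

Apply~\eqref{eq:subadd} to the single elements of each $C\setminus S_j$, and cut
the list into consecutive blocks of $k$ values (the last may be shorter). This
yields
\[
\sum_{j=1}^{k+1} f(C\mid S_j)\;\le\;\sum_{l=1}^m v_l\;\le\;k\sum_{t=1}^T g_t
\;=\;k\sum_{j=1}^{k+1}\big(f(S_j)-f(\emptyset)\big)
\;\le\;k\sum_{j=1}^{k+1}f(S_j).
\]
Together with~\eqref{eq:disjoint}, we get
\[
k\cdot f(C)\;\le\;\sum_{j=1}^{k+1} f(S_j\cup C)\;\le\;(k+1)\sum_{j=1}^{k+1} f(S_j)
\;\le\;(k+1)^2\cdot\max_j f(S_j).
\]
Since $(k+1)^2/k=k+2+\frac1k$, the theorem follows.
\end{pf}

\noindent{\bf Remark.}
The same proof covers the more general constraints of~\cite{FHK23}. A non-empty,
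down-closed family of feasible sets is \emph{$k$-extendible}~\cite{Mestre} if,
whenever $Y$ and $X+e$ are feasible with $X\sse Y$ and $e\notin Y$, the set $Y+e$
can be made feasible by deleting at most $k$ elements of $Y\setminus X$. Given
feasible $A$ and $C$, start from $Y=C$ and insert the elements of $A\setminus C$
one by one, each time with $X=Y\cap A$. The result is a feasible superset of $A$
that misses at most $k\,|A\setminus C|$ elements of $C$. So $A+c$ is infeasible
for at most $k\,|A\setminus C|$ elements $c\in C$, which is all that the second
case of Lemma~\ref{lem:count} requires.

\appendix
\section{The Local Search Algorithm}\label{app:local}
Here we analyze Algorithm $A$ of~\cite{LMNS}. Fix $\epsilon>0$, and discard all
elements that are infeasible on their own. The local search on a set $X\sse V$
starts from a singleton $S\sse X$ of largest value (it returns $\emptyset$ if $X$
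is empty). It has two kinds of moves.
\begin{itemize}
\item {\bf Deletion.} Remove one element of $S$.
\item {\bf Exchange.} Choose $d\in X\setminus S$ and sets $D_1,\dots,D_k\sse S$,
each of size at most one, such that $(S\setminus D_i)+d$ is independent in $\m_i$
for every $i$. Pass to $(S\setminus\bigcup_iD_i)+d$.
\end{itemize}
An exchange is accepted if the new value exceeds $(1+\epsilon/n^4)f(S)$, and a
deletion is accepted if the new value is at least this large. The search stops
when no move is accepted. Algorithm $A$ sets $V_1=V$ and, for $j=1,\dots,k+1$,
lets $S_j$ be the result of the search on $V_j$ and sets
$V_{j+1}=V_j\setminus S_j$. It outputs the best $S_j$.

The next inequality is from~\cite{LMNS}. We keep the ordering of $S$ used in
Vondr\'ak's proof there, and use Lemma~\ref{lem:mat} in place of the exchange
mappings.

\begin{lemma}\label{lem:local}
If the search on $X$ returns $S$, then every feasible $C\sse X$ satisfies
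\[
f(C\mid S)\le(1+\epsilon)k\cdot f(S)-k\cdot f(S\cap C).
\]
\end{lemma}
\begin{pf}
No move raises $f(S)$ by more than $\delta=\epsilon f(S)/n^4$. Order $S$ so that
$S\cap C$ comes first. Give $e\in S$ the weight $w(e)=\delta+f(e\mid P_e)$, where
$P_e$ is the set of its predecessors, and write $w(D)=\sum_{e\in D}w(e)$. Then
$w(S\setminus C)=f(S)-f(S\cap C)+\delta|S\setminus C|$, and diminishing returns
gives
\[
f(S)-f(S\setminus D)\le w(D)-\delta|D|\qquad\text{for all }D\sse S.
\]
For $D=\{e\}$ the left side is at least $-\delta$, so all weights are
non-negative.

Let $c\in C\setminus S$. If $S+c$ is independent in $\m_i$, put
$D_i(c)=\emptyset$. Otherwise $S+c$ contains a unique circuit of $\m_i$, and we
let $D_i(c)$ consist of a lightest element of $S$ on that circuit. These sets
define an exchange, so with $D=\bigcup_iD_i(c)$ we have
\[
f(c\mid S)\;\le\;f(c\mid S\setminus D)\;\le\;\delta+f(S)-f(S\setminus D)
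\;\le\;\delta+\sum_{i=1}^k w(D_i(c)).
\]
Fix $i$, and for $\tau\ge0$ let $A_\tau=\{e\in S: w(e)>\tau\}$. If
$w(D_i(c))>\tau$, then the circuit lies in $A_\tau+c$. By Lemma~\ref{lem:mat},
this happens for at most $|A_\tau\setminus C|$ elements $c$. Integrating over
$\tau\ge0$ gives $\sum_{c\in C\setminus S}w(D_i(c))\le w(S\setminus C)$. Hence,
by~\eqref{eq:subadd},
\[
f(C\mid S)\;\le\;\delta|C\setminus S|+k\cdot w(S\setminus C)
\;\le\;k\big(f(S)-f(S\cap C)\big)+kn\delta,
\]
and $n\delta\le\epsilon f(S)$.
\end{pf}

\begin{theorem}
For fixed $\epsilon>0$, Algorithm $A$ is a
$\frac{1}{(1+\epsilon)(k+2+1/k)}$-approximation and runs in time $n^{O(k)}$.
\end{theorem}
\begin{pf}
Let $C$ be optimal. As in the analysis of repeated greedy in~\cite{FHK17}, split
$C$ into $C\cap V_j$ and the sets $S_p\cap C$ with $p<j$. For $p<j$, diminishing
returns and $f(\emptyset)\ge0$ give $f(S_p\cap C\mid S_j)\le f(S_p\cap C)$.
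So~\eqref{eq:subadd} and Lemma~\ref{lem:local}, applied to $C\cap V_j$, yield
\[
f(S_j\cup C)\le(1+\epsilon)(k+1)\cdot f(S_j)-k\cdot f(S_j\cap C)
+\sum_{p<j}f(S_p\cap C).
\]
Sum over $j$. Each $f(S_p\cap C)\ge0$ is subtracted $k$ times and added at most
$k$ times, so these terms can be dropped. By~\eqref{eq:disjoint},
$k\cdot f(C)\le(1+\epsilon)(k+1)^2\cdot\max_jf(S_j)$.

For the running time, let $\mu$ be the starting value of a search on $X$.
By~\eqref{eq:subadd} and $f(\emptyset)\ge0$, every non-empty subset of $X$ has
value at most $n\mu$. If $\mu=0$, the search makes at most one move. Otherwise
each move multiplies the value by at least $1+\epsilon/n^4$, and no two
consecutive sets are empty, so there are $O(n^4\log n)$ moves for fixed
$\epsilon$. Each move is found among $n^{O(k)}$ candidates, and there are $k+1$
searches.
\end{pf}

\end{document}
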